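\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Proof{\medskip\noindent{\bf Proof: }}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\S{\mathbb{S}}
\def\A{\mathcal{A}}
\def\K{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\M{\mathcal{M}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\n{\mathfrak{n}}
\def\q{\mathfrak{q}}
\def\ft{\mathfrak{t}}
\def\ii{\mathrm{i}}
\def\reg{\mathrm{reg}}
\def\SP{\overline{SP}}
\def\hot{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cl}{Cl}
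\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Equivariant K-homology and the orbit method]
{Equivariant K-homology of compact Lie group actions and the orbit method}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be any compact Lie group and $X$ any finite $G$--CW complex. We
prove that the integral equivariant $K$--homology of $X$ splits, naturally
in $X$, as a direct sum indexed by the adjoint orbits of $G$. Each summand
is a twisted $K$--homology group in which only finite isotropy groups
remain. For connected $G$ and actions with connected maximal rank isotropy,
the summands are the ordinary $K$--homology groups of the quotients of
$X^T\times\ft$ by parabolic subgroups of the Weyl group. We use this to
express the integral equivariant $K$--homology of the space of commuting
$n$--tuples in $U(q)$, for all $n$ and $q$, in terms of symmetric powers of
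spheres.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact Lie group, possibly disconnected, and let $X$ be a
finite $G$--CW complex. This article is concerned with computing, over the
integers, the equivariant $K$--homology $K^G_*(X)=KK^G_*(C(X),\C)$. This is
the $\Z/2$--graded homology theory associated to equivariant $K$--theory.
The motivating examples are the spaces $\Hom(\Z^n,G)$ of commuting
$n$--tuples. Adem and G\'omez \cite{AG} proved that
$K_G^*(\Hom(\Z^n,G))\otimes\Q$ is free over $R(G)\otimes\Q$ when $G$ is
$SU(q)$, $U(q)$ or $Sp(q)$, and that integral freeness already fails for
pairs in $SU(2)$. We show that in homology there is an exact integral
formula. It comes from a splitting that holds for all actions.

\medskip

Fix an invariant inner product on the Lie algebra $\g$. For $\beta\in\g$ let
$G_\beta$ be its stabilizer. Consider the points $x\in X$ for which $\beta$
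is a regular element of the isotropy algebra $\g_x$, and let
$Z_\beta^{\reg}(X)$ be the space of pairs $(x,\xi)$ with $x$ such a point
and $\xi$ in the Cartan subalgebra of $\g_x$ containing $\beta$. The group
$G_\beta$ acts on this space with abelian isotropy algebras. Denote by
$h^\beta_*(X)$ the $K$--homology of the ideal of
\[
\big(C_0(Z^{\reg}_\beta(X))\otimes\Cl(\g)\big)\rtimes G_\beta
\]
on which these isotropy algebras act, after the spin correction, by the
single character $\beta$ (Definition \ref{def B}). This ideal is a field of
algebras over $Z_\beta^{\reg}(X)/G_\beta$ whose fibers involve only the
finite component groups of the isotropy subgroups. If $G$ and all the $G_x$
are connected, then $h_*^\beta(X)$ is a non--equivariant twisted
$K$--homology group of a space (Proposition \ref{connected}). Our main
result is the following.

\begin{theorem}\label{main}
Let $G$ be a compact Lie group. On finite $G$--CW complexes there is a
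natural isomorphism of homology theories
\[
\bigoplus_{[\beta]\in\g/G}h_*^\beta(X)\stackrel{\cong}{\longrightarrow}
K_*^G(X).
\]
Each summand is a finitely generated abelian group, and a bounded subset of
$\g/G$ contributes only finitely many nonzero summands.
\end{theorem}

When $X$ is a point this is the orbit method, which labels irreducible
representations by regular coadjoint orbits with some finite additional
data. The theorem says that these labels survive in every $G$--space, with
no differentials and no extension problems. By duality it also applies to
cohomology.

\begin{corollary}\label{cohomology}
Let $X$ be a finite $G$--CW complex, and let $X'$ be a finite based complex
which is Spanier--Whitehead dual to $X_+$ with respect to a complex
representation of $G$. Then
$K_G^*(X)\cong\bigoplus_{[\beta]}\tilde h_*^\beta(X')$.
\end{corollary}

Suppose now that $G$ is connected of rank $r$, with maximal torus $T$,
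character lattice $\widehat T\subset\ft$ and Weyl group $W$. Let $\rho$ be
half the sum of the positive roots, and let $\Omega$ be the set of points of
$\rho+\widehat T$ in the closed positive chamber. Write $\S^{\ft}$ for the
one point compactification of $\ft$. For the actions studied in \cite{AG}
the summands take a simple form. No hypothesis is needed on $\pi_1(G)$, on
the $W$--action or on torsion.

\begin{theorem}\label{max rank}
Let $G$ be a compact connected Lie group and $X$ a finite $G$--CW complex
whose isotropy subgroups are connected and of maximal rank. Then there is a
natural isomorphism
\[
K_*^G(X)\cong\bigoplus_{\beta\in\Omega}
\tilde K_{*+r}\big((X^T_+\wedge\S^{\ft})/W_\beta\big).
\]
\end{theorem}

At most $2^r$ different spaces occur on the right. Theorem
\ref{max rank general} gives a version for disconnected isotropy, which
covers the identity component of $\Hom(\Z^n,G)$ for every connected $G$.
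For the groups considered in \cite{AG} we obtain

\begin{corollary}\label{commuting}
If $G$ is a finite product of groups $SU(q)$, $U(q)$ and $Sp(q)$, then for
every $n$
\[
K_*^G(\Hom(\Z^n,G))\cong\bigoplus_{\beta\in\Omega}
\tilde K_{*+r}\big((T^n_+\wedge\S^{\ft})/W_\beta\big).
\]
\end{corollary}

For unitary groups the factor $\S^{\ft}$ makes these spaces split further.
Write $\SP^m(A)=A^{\wedge m}/\Sigma_m$ for a based space $A$.

\begin{theorem}\label{unitary}
For all $n$ and $q$,
\[
K_*^{U(q)}(\Hom(\Z^n,U(q)))\cong\bigoplus_m
\tilde K_{*+q}\Big(\bigwedge_{(k,I)}\SP^{\,m(k,I)}(\S^{|I|+1})\Big).
\]
Here $k$ runs over $\Z$, $I$ over the subsets of $\{1,\dots,n\}$, and $m$
over the families of integers $m(k,I)\ge0$ with sum $q$. For $n\ge2$ this
group has $p$--torsion if and only if $p\le q$, and then it has a direct
summand $\Z/p^{\lfloor n/2\rfloor}$.
\end{theorem}

For the variety $C_n(\g)$ of commuting $n$--tuples in $\g$ we obtain
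explicit formulas in both homology and cohomology.

\begin{theorem}\label{variety}
For every compact connected Lie group $G$ and every $n\ge1$,
\begin{align*}
\tilde K_*^G(C_n(\g)^+)&\cong\bigoplus_{\beta\in\Omega}
\tilde K_{*+r}\big(\S^{\ft^{n+1}}/W_\beta\big),\\
\tilde K^*_G(C_n(\g)^+)&\cong\bigoplus_{[\lambda]\in\widehat T/W}
\tilde K^*\big(\S^{\ft^{n}}/W_\lambda\big).
\end{align*}
\end{theorem}

All of these decompositions are additive. The summands are in general not
$R(G)$--submodules, and we do not determine the module structure. Nor do we
evaluate in general the $K$--groups of the complexes $\SP^m(\S^j)$, whose
homology is classical \cite{Milgram}.

\medskip

To prove Theorem \ref{main} we construct a transfer
$h^\beta_*(X)\to K_*^G(X)$ from a family of Dirac operators along the
orbits. The difficulty is that the dimension of the orbits jumps. We attach
to each point a flag of Lie subalgebras which records the directions in
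which its orbit is about to collapse. Kostant's cubic Dirac operators for
the successive steps of a flag anticommute exactly. They can therefore be
rescaled independently, and the rescaled family extends continuously across
all orbit types. Once the transfer exists, it suffices to check the theorem
on homogeneous spaces, where it is a form of the Borel--Weil theorem.

\medskip

For connected $G$ with torsion--free fundamental group, $K_G^*(G)$ was
computed in \cite{BZ}. The integral theorem of \cite{AG} requires a strict
fundamental domain in $X^T$, a condition on its isotropy groups and
torsion--free cohomology. Twisted analogues were obtained rationally in
\cite{ACG}. In ordinary cohomology, the integral equivariant cohomology ring
of commuting pairs in $U(q)$ is computed in \cite{Gritschacher}, and the
torsion primes of the identity component of $\Hom(\Z^n,G)$ are found in
\cite{GH}.

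Theorem \ref{main} is similar in form to the tom Dieck splitting of
equivariant stable homotopy \cite[Chapter V]{LMS}. For tori, decompositions
of equivariant $K$--groups by infinitesimal isotropy go back to Atiyah
\cite{Atiyah}; see also \cite{Paradan}, and \cite{Franz} for non--abelian
groups in real cohomology. For algebraic quotient stacks there are
semiorthogonal decompositions indexed by cocharacters \cite{SVdB,BPT}, whose
pieces are subcategories defined by bounds on weights. Several of our tools
come from earlier work. The cubic Dirac operator is due to Kostant
\cite{Kostant}. Its shift by Clifford multiplication, and its use in the
orbit correspondence for disconnected groups, appear in \cite{FHT}. Clifford
algebras and Dirac operators along orbits of varying dimension are used by
Kasparov in transversal index theory \cite{Kasparov2}. That nonzero weights
escape to infinity when orbits collapse is familiar from \cite{AB}.

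\medskip

Section \ref{section regular} defines the theories $h_*^\beta$ and Section
\ref{section Dirac} constructs the transfer. Homogeneous spaces are treated
in Section \ref{section orbits}. Theorems \ref{main} and \ref{max rank} are
proved in Section \ref{section main}, and Section \ref{applications}
contains the applications. The standard facts from $KK$--theory that we use
are listed in the Appendix as (K1)--(K5).

\section{Regular elements in isotropy algebras}\label{section regular}

For a subspace $V\subset\g$ let $\Cl(V)$ be the graded $C^*$--algebra
generated by odd self--adjoint elements $c(v)$, linear in $v\in V$, with
$c(v)^2=|v|^2$. If $\operatorname{ad}\eta$ preserves $V$, put
\[
\gamma_V(\eta)=\tfrac14\sum_a c([\eta,e_a])\,c(e_a),
\]
where $\{e_a\}$ is an orthonormal basis of $V$. Then
$[\gamma_V(\eta),c(v)]=c([\eta,v])$ and $\gamma_V$ preserves brackets. A
vector has weight $\nu$ for an abelian subalgebra if each $\eta$ in that
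subalgebra acts on it by $\ii\langle\nu,\eta\rangle$.

Let $R$ be the right regular representation of $G$, and put
\[
\A=\K(L^2G)\otimes\Cl(\g),\qquad \cL(\eta)=R(\eta)+\gamma_\g(\eta).
\]
The group $G$ acts on $\A$ by $\alpha_g=\Ad(R_g)\otimes\Ad_g$. The
derivative of this action is the commutator with $\cL$.

\medskip

In this section and the next we fix $\beta\in\g$ and write $L=G_\beta$. For
a finite $G$--CW complex $X$ put $X^\beta=\{x\in X~|~\beta\in\g_x\}$.

\begin{lemma}\label{fixed}
The map $gH\mapsto\Ad_g^{-1}\beta$ induces a bijection between the
$L$--orbits in $(G/H)^\beta$ and the $H$--orbits in $G\beta\cap\h$. These
are finite in number, so $X^\beta$ is a finite $L$--CW complex.
\end{lemma}
\Proof Both sets of orbits are the set of double cosets $LgH$ with
$\Ad_g^{-1}\beta\in\h$. Every $H$--orbit in $\h$ meets a fixed Cartan
subalgebra of $\h$. This lies in a Cartan subalgebra of $\g$, which meets
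$G\beta$ in a finite set. \qed

\medskip

For $x\in X^\beta$, the Lie algebra $\fl_x$ of $L_x$ is the centralizer of
$\beta$ in $\g_x$. It is abelian exactly when $\beta$ is regular in $\g_x$.
By the slice theorem this condition defines an open subset
$X^\beta_{\reg}\subset X^\beta$. Consider the closed subspace
\[
Z_\beta(X)=\{(x,\xi)\in X^\beta\times\fl~|~\xi\in\fl_x\}
\]
of $X^\beta\times\fl$. Its part over $X^\beta_{\reg}$ is
$Z_\beta^{\reg}(X)$.

Let $\fk\subset\fl$ be a subalgebra containing $\beta$. If $\fk$ is abelian,
let $\Pi_\fk$ be the joint spectral projection of $\cL(\fk)$ for the weight
$-\beta$. Otherwise let $\Pi_\fk=0$. This is an even multiplier of $\A$ and
it commutes with $c(\fk)$. We abbreviate $\Pi_x=\Pi_{\fl_x}$.

\begin{definition}\label{def B}
Let $B_\beta(X)$ be the graded $C^*$--algebra of continuous
$L$--equivariant maps $b:Z_\beta(X)\to\A$ that vanish at infinity and
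satisfy $b(x,\xi)\in\Pi_x\A\,\Pi_x$. Define
\[
h_*^\beta(X)=KK_*(B_\beta(X),\C).
\]
\end{definition}

If $z=(x,\xi)\in Z^{\reg}_\beta(X)$, then $L_z$ has Lie algebra $\fl_x$, so
the value at $z$ of any equivariant map commutes with $\Pi_x$. Thus
$B_\beta(X)$ is an ideal in $C_0(Z_\beta^{\reg}(X),\A)^L$. By (K2) it
corresponds to an ideal in the crossed product of the Introduction; in
particular it is separable and nuclear. Its fiber $(\Pi_x\A\,\Pi_x)^{L_z}$
is zero or Morita equivalent to a twisted crossed product of $\Cl(\g)$ by
the finite group $\pi_0(L_z)$.

\begin{proposition}\label{homology theory}
$h_*^\beta$ is a homology theory on finite $G$--CW complexes.
\end{proposition}
\Proof A $G$--map $f:X\to Y$ induces the proper map
$(x,\xi)\mapsto(f(x),\xi)$, and $\Pi_{f(x)}\le\Pi_x$. It therefore induces a
homomorphism $B_\beta(Y)\to B_\beta(X)$. If $G$ acts trivially on a finite
complex $P$, then $B_\beta(X\times P)=B_\beta(X)\otimes C(P)$. This gives
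homotopy invariance.

Let $A\subset X$ be a subcomplex. The kernel of
$B_\beta(X)\to B_\beta(A)$ depends only on $X\setminus A$, so by (K1) it
remains to show that this map is onto. Take
$z=(x,\xi)\in Z_\beta^{\reg}(X)$ and $b_0\in(\Pi_x\A\,\Pi_x)^{L_z}$. Choose
a slice $S\subset Z_\beta^{\reg}(X)$ at $z$ and an invariant function $\chi$
with compact support in $LS$ and $\chi(z)=1$. For $(y,\eta)\in S$ we have
$\fl_y\subset\fl_x$, and so $\Pi_y\ge\Pi_x$. Hence
\begin{equation}\label{extension}
b(ls)=\chi(s)\,\alpha_l(b_0),\qquad l\in L,\ s\in S,
\end{equation}
defines an element of $B_\beta(X)$ with $b(z)=b_0$. An invariant partition
of unity now shows that the image of $B_\beta(X)$ is dense in $B_\beta(A)$.
The image of a $*$--homomorphism is closed. \qed

\section{Dirac operators along the orbits}\label{section Dirac}

Let $\fk\subset\g$ be a subalgebra with orthonormal basis $\{e_a\}$. Then
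$\sigma=R+\gamma_{\fk^\perp}=\cL-\gamma_\fk$ is a representation of $\fk$
that commutes with $\Cl(\fk)$. Its cubic Dirac operator is
\[
D_\fk=-\ii\sum_a c(e_a)\big(\sigma(e_a)+\tfrac13\gamma_\fk(e_a)\big).
\]
This is an odd element of $U(\g)\otimes\Cl(\g)$, and
$\alpha_g(D_\fk)=D_{\Ad_g\fk}$. The Peter--Weyl theorem decomposes
$L^2G\otimes\Cl(\g)$ into finite dimensional blocks. On each block $D_\fk$
is a self--adjoint matrix that depends continuously on $\fk$. We use the
following identities \cite{Kostant}, \cite[Chapter 7]{Meinrenken}:
\begin{gather}
D_\fk\,c(\eta)+c(\eta)D_\fk=-2\ii\,\cL(\eta),\qquad
[D_\fk,\cL(\eta)]=0\qquad(\eta\in\fk),\label{Cartan}\\
D_\fk^2=-\sum_a\sigma(e_a)^2+|\rho_\fk|^2.\label{square}
\end{gather}
Here $\rho_\fk$ is half the sum of the positive roots of $\fk$. Formula
\eqref{square} holds for any representation $\sigma$ that commutes with
$\Cl(\fk)$.

\begin{lemma}\label{algebra}
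\begin{enumerate}
\item If $\beta\in\fk\subset\fl$, then $\Pi_\fk$ is the projection onto the
kernel of $D_\fk+c(\beta)$.
\item Let $\h_0\subset\dots\subset\h_m$ be subalgebras with $\beta\in\h_0$.
Put
\[
E_0=D_{\h_0}+c(\beta),\qquad E_j=D_{\h_j}-D_{\h_{j-1}}\quad(j\ge1).
\]
Then the $E_j$ anticommute pairwise, and $E_j$ anticommutes with $c(\h_0)$
for $j\ge1$.
\end{enumerate}
\end{lemma}
\Proof (1) Since $\beta$ is central in $\fk$, the operator $D_\fk+c(\beta)$
is the cubic Dirac operator of the representation
$\sigma+\ii\langle\beta,\cdot\rangle$. If $\fk$ is not abelian, then
$\rho_\fk\ne0$ and the kernel is zero by \eqref{square}. If $\fk$ is
abelian, then $\sigma=\cL$ and \eqref{square} identifies the kernel with the
weight space for $-\beta$.

(2) Let $j\ge1$. By \eqref{Cartan}, $E_j$ anticommutes with $c(\h_{j-1})$
and commutes with $\cL(\h_{j-1})$. Each of $E_0,\dots,E_{j-1}$ is an odd
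element of the algebra generated by $c(\h_{j-1})$ and $\cL(\h_{j-1})$. \qed

\medskip

The next definition assigns a size to each direction along an orbit.

\begin{definition}
A \emph{scale} on $X^\beta$ is a continuous $L$--equivariant map
$a:X^\beta\to\End(\g)$ with the following properties.
\begin{enumerate}
\item $a(x)$ is self--adjoint, $0\le a(x)\le1$ and $\ker a(x)=\fl_x$.
\item For each $s\ge0$ the sum $\g_{\le s}(x)$ of the eigenspaces of $a(x)$
with eigenvalue at most $s$ is a Lie subalgebra.
\item The subalgebras $\g_{\le s}(x)$ lie in finitely many $L$--conjugacy
classes.
\end{enumerate}
\end{definition}

\begin{lemma}\label{scales}
If $A\subset X$ is a subcomplex, every scale on $A^\beta$ extends to
$X^\beta$. In particular scales exist, and any two are homotopic.
\end{lemma}
\Proof We extend over one cell $L/K\times\mathbb D^n$ of $X^\beta$ at a
time. Let $p$ be the orthogonal projection of $\g$ onto $\fk^\perp$. For
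$v\in\S^{n-1}$, let $a_v$ be the value already assigned to the image of
$(eK,v)$. It is $K$--invariant and vanishes on $\fk$. Put
\[
a(eK,tv)=t\,a_v+(1-t)\,p\qquad(0\le t\le1),
\]
with $a(eK)=p$ if $n=0$, and extend equivariantly. For $t<1$ the kernel is
$\fk$, and the other subspaces $\g_{\le s}$ are those of $a_v$. The last
assertion follows from the pair $(X\times[0,1],X\times\{0,1\})$. \qed

\medskip

Fix a scale $a$ and let $z=(x,\xi)\in Z_\beta(X)$. Let $s_1<\dots<s_m$ be
the positive eigenvalues of $a(x)$. Put $\h_0=\fl_x$ and
$\h_j=\g_{\le s_j}(x)$, so that $\h_m=\g$. With the notation of Lemma
\ref{algebra}, define
\[
\mathcal D_z=c(\xi)+\sum_{j=1}^m s_j^{-1}E_j .
\]
This operator commutes with $\Pi_x$, and
$\mathcal D_z^2=|\xi|^2+\sum_{j\ge1}s_j^{-2}E_j^2$. We also have
$(D_{\h_k}+c(\beta))^2=\sum_{j\le k}E_j^2$, and $E_0$ vanishes on the range
of $\Pi_x$. So on this range
\begin{align}
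\mathcal D_z^2&\ge s_k^{-2}\,(D_{\h_k}+c(\beta))^2\qquad(1\le k\le m),
\label{estimate1}\\
\mathcal D_z^2&\ge|\xi|^2+(D_\g+c(\beta))^2.\label{estimate2}
\end{align}
For $u\in C_0(\R)$ put $\phi(u)(z)=\Pi_x\,u(\mathcal D_z)$.

\begin{proposition}\label{continuity}
This defines a nondegenerate homomorphism $\phi:C_0(\R)\to B_\beta(X)$.
\end{proposition}
\Proof Equivariance is clear. By \eqref{square}, the least eigenvalue of
$(D_\g+c(\beta))^2$ on a block tends to infinity with the block. So
\eqref{estimate2} shows that $\phi(u)(z)\in\A$, that $\phi(u)$ vanishes at
infinity, and that it is enough to prove continuity on a single block.

Let $z_n=(x_n,\xi_n)$ converge to $z=(x,\xi)$. It suffices to show that
$\phi(u)(z_n)\to\phi(u)(z)$ along a subsequence. We may thus assume that the
flags $(\h_j^n)$ of $a(x_n)$ have constant length, and that each $\h_j^n$
and each eigenvalue $s_j^n$ converges. Let $k$ be the largest index with
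$s_k^n\to0$, or $k=0$ if there is none. Then $\h_k^n\to\ker a(x)=\fl_x$.
These subalgebras lie in finitely many compact $L$--orbits, so for large $n$
we have $\h_k^n=\Ad_{l_n}\fl_x$ with $l_n\in L$ and $l_n\to1$. As $L$ fixes
$\beta$,
\[
D_{\h_k^n}+c(\beta)=\alpha_{l_n}\big(D_{\fl_x}+c(\beta)\big).
\]
Hence the projections $\Pi^n=\Pi_{\h_k^n}$ converge to $\Pi_x$ on our block,
and the nonzero eigenvalues of $D_{\h_k^n}+c(\beta)$ there have absolute
value at least some $\delta>0$ independent of $n$.

By Lemma \ref{algebra}, $\Pi^n\le\Pi_{x_n}$ and $\Pi^n$ commutes with
$\mathcal D_{z_n}$. The range of $\Pi_{x_n}-\Pi^n$ is zero if $k=0$. If
$k\ge1$, then \eqref{estimate1} gives
$|\mathcal D_{z_n}|\ge\delta/s_k^n$ on this range, so its contribution to
$\phi(u)(z_n)$ tends to zero. On the range of $\Pi^n$ the operators
$E^n_0,\dots,E^n_k$ vanish, and $\mathcal D_{z_n}$ agrees with
\[
c(\xi_n)+\sum_{j>k}(s_j^n)^{-1}E_j^n .
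\]
This converges to $\mathcal D_z$, because the terms whose eigenvalues have
the same limit telescope. Continuity follows.

Finally let $u_n$ be an increasing approximate unit of $C_0(\R)$ and let
$b\in B_\beta(X)$. The functions $z\mapsto\|(b^*b-b^*\phi(u_n)b)(z)\|$
decrease pointwise to zero. By Dini's theorem they converge uniformly, so
$\phi$ is nondegenerate. \qed

\medskip

It follows that $F=\phi\big(t(1+t^2)^{-1/2}\big)$ is an odd self--adjoint
multiplier of $B_\beta(X)$, with $1-F^2\in B_\beta(X)$. For $f\in C(X)$ and
$x\in X^\beta$ let $f_x(g)=f(gx)$, regarded as a multiplication operator on
$L^2G$. It is right invariant under $L_x$, so it commutes with $\Pi_x$. The
map $x\mapsto f_x$ is norm continuous and $L$--equivariant. In this way
$C(X)$ acts on $B_\beta(X)$ by multipliers. The left regular representation
of $G$ also acts by multipliers. It commutes with $F$ and is covariant for
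the action of $C(X)$.

\begin{proposition}\label{cycle}
With these actions, the Hilbert module $B_\beta(X)$ and the operator $F$
define a class
\[
\Theta_\beta(X)\in KK^G\big(C(X),B_\beta(X)\big),
\]
where $G$ acts trivially on the coefficient algebra $B_\beta(X)$.
\end{proposition}
\Proof It remains to show that $[F,f]\in B_\beta(X)$ for $f\in C(X)$. Put
\[
F_N=\phi\Big(\frac2\pi\int_0^N\frac{t\,d\lambda}{1+\lambda^2+t^2}\Big)
\in B_\beta(X).
\]
Then $\|F-F_N\|\le1$, and it suffices to prove that $\|[F-F_N,f]\|\to0$. The
integrand is the average of the two functions
$(t\pm\ii\sqrt{1+\lambda^2})^{-1}$. So if $v$ is a smooth function on $G$
that commutes with $\Pi_x$, the resolvent identity gives
\begin{equation}\label{resolvent}
\|[(F-F_N)(z),v]\|\le\|[\mathcal D_z,v]\|/N .
\end{equation}

Fix $\epsilon>0$ and $y\in X^\beta$. Choose a smooth function $v$ on $G$,
right invariant under $L_y$, with $\|v-f_y\|<\epsilon$. Choose $\delta>0$
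smaller than every positive eigenvalue of $a(y)$. As $x\to y$ we have
$\g_{\le\delta}(x)\to\fl_y$. Therefore $\g_{\le\delta}(x)=\Ad_l\fl_y$ with
$l\in L$ close to $1$. The function $v_l(g)=v(gl)$ is annihilated by
$R(\g_{\le\delta}(x))$, and $\|v_l-f_x\|<2\epsilon$ for $x$ close enough to
$y$. In particular $v_l$ commutes with $\Pi_x$ and with every $E_j$ for
which $s_j\le\delta$. The remaining terms give
\[
\|[\mathcal D_z,v_l]\|\le\delta^{-1}\|dv\|_\infty .
\]
By \eqref{resolvent}, for all $z=(x,\xi)$ with $x$ in a neighborhood of $y$,
\[
\|[(F-F_N)(z),f_x]\|\le4\epsilon+\delta^{-1}\|dv\|_\infty/N .
\]
Finitely many such neighborhoods cover $X^\beta$, and $\epsilon$ was
arbitrary. \qed

\begin{proposition}\label{natural}
The Kasparov product with $\Theta_\beta(X)$ defines a natural transformation
of homology theories $\theta_\beta:h_*^\beta(X)\to K_*^G(X)$, independent of
the scale.
\end{proposition}
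\Proof A scale on $X^\beta\times[0,1]$ gives a homotopy of cycles, so Lemma
\ref{scales} implies independence of the scale. Let $A\subset X$ be a
subcomplex, with the restricted scale. Pushing the cycle of $X$ forward
along $B_\beta(X)\to B_\beta(A)$ gives the cycle of $A$, with $C(X)$ acting
through $C(A)$. This is naturality for inclusions. Naturality for all
$G$--maps follows by cellular approximation and mapping cylinders.

Using a scale pulled back from $X^\beta$ we get
$\Theta_\beta(X\times\S^1)=\Theta_\beta(X)\otimes1_{C(\S^1)}$. Hence
$\theta_\beta$ commutes with the suspension isomorphisms of the reduced
theories. Together with naturality, this shows that it commutes with the
boundary maps. \qed

\section{Homogeneous spaces}\label{section orbits}

Fix a degree $d\in\{0,1\}$ and let $\Cl_d$ be the complex Clifford algebra
on $d$ generators. For a closed subgroup $H\subset G$, an
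\emph{$H$--Clifford module} will mean a finite dimensional graded unitary
$H$--equivariant module $N$ over $\Cl(\h^\perp)\hot\Cl_d$. Let $\M(H)$ be
the Grothendieck group of these modules, modulo those that extend to
$\Cl(\h^\perp)\hot\Cl_{d+1}$.

The operator $D_\g-D_\h$ anticommutes with $c(\h)$, so it lies in
$U(\g)\otimes\Cl(\h^\perp)$. It acts on $(L^2G\otimes N)^H$ as an invariant
Dirac operator on the bundle $G\times_HN$. By (K4) this gives an isomorphism
\[
\ind_H:\M(H)\stackrel{\cong}{\longrightarrow}K_d^G(G/H).
\]

Subtracting $\gamma_{\h^\perp}$ from the derivative of the $H$--action on
$N$ gives a representation $\sigma_N$ of $\h$ that commutes with the
Clifford action. We say that $N$ has \emph{parameter} $\beta\in\h$ if
$\mu+\rho_\h$ is $H$--conjugate to $\beta$ for every highest weight $\mu$ of
$\sigma_N$. Every simple module has a parameter, which is regular in $\h$
and unique up to conjugacy. Thus
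\begin{equation}\label{parameters}
\M(H)=\bigoplus_{[\beta]\in\h_{\reg}/H}\M(H)_\beta .
\end{equation}
The parameters that occur in a Cartan subalgebra lie in one half of the
character lattice, so they form a discrete set.

Now let $\beta\in\h$ be regular and put $Q=H_\beta$. Its identity component
$Q^0=Q\cap H^0$ is a maximal torus of $H^0$. A $Q$--Clifford module $M$ has
parameter $\beta$ exactly when $\sigma_M$ is the character of weight
$\beta$. There are finitely many simple modules of this kind, since
$\pi_0(Q)$ is finite. For such an $M$ put
\[
I(M)=(L^2H\otimes M)^Q,\qquad N(M)=\ker\big(D_\h-D_\q:I(M)\to I(M)\big).
\]
Let $v\in\h^\perp$ act on $\psi\in I(M)$ by
$(v\psi)(h)=c(\Ad_h^{-1}v)\psi(h)$. This action is $H$--equivariant. It
commutes with $R(\eta)+\gamma_{\h^\perp}(\eta)$ for $\eta\in\h$ and
anticommutes with $c(\h)$. It therefore anticommutes with $D_\h-D_\q$. As
this operator is elliptic on $H/Q$, the space $N(M)$ is an $H$--Clifford
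module.

The next lemma is Kostant's form of the Borel--Weil theorem \cite{Kostant},
for a disconnected group (compare \cite{FHT}) and with Clifford
coefficients.

\begin{lemma}\label{Borel Weil}
The functor $M\mapsto N(M)$ induces an isomorphism
$\M(Q)_\beta\cong\M(H)_\beta$.
\end{lemma}
\Proof Write $E=\Cl(\h^\perp)\hot\Cl_d$. The element $\beta$ determines
positive roots of $\h$, and hence $\rho_\h$ and a nilpotent subalgebra
$\n\subset\h_\C$, all preserved by $Q$. The space $\Lambda\n$ is a
$Q$--equivariant spinor module for $\Cl(\h\cap\q^\perp)$, on which the
derivative of the $Q$--action is $\gamma_\h+\ii\langle\rho_\h,\cdot\rangle$.
So $Q$--Clifford modules of parameter $\beta$ correspond, through
$M=M_0\hot\Lambda\n$, to $Q$--equivariant graded $E$--modules $M_0$ on which
$\q$ acts by $\gamma_{\h^\perp}+\ii\langle\mu,\cdot\rangle$, where
$\mu=\beta-\rho_\h$. We may assume that $\mu$ is integral on the coroots,
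since otherwise both groups vanish. Then $\mu$ is dominant, because $\beta$
is strictly dominant.

For an $H$--Clifford module $N$, let $N^+$ be the space of highest weight
vectors of $\sigma_N$ of weight $\mu$. We claim that $N\mapsto N^+$ is an
equivalence from modules of parameter $\beta$ to modules $M_0$ as above. Let
$V$ be the irreducible $\h$--module of highest weight $\mu$. As a quotient
of $U(\h_\C)$ it inherits an adjoint action of $Q$ that fixes the highest
weight vector. On $M_0\otimes V$ let $Q$ act diagonally, and let $\h$ act by
$\gamma_{\h^\perp}$ on $M_0$ and in the given way on $V$. The two actions
agree on $\q$. Hence the action of $\h$ integrates to $H^0$, and we obtain
an equivariant $E$--module for $H^0Q$. This group is the stabilizer in $H$
of the isomorphism class of $V$. By Clifford theory, inducing the module to
$H$ gives an inverse to $N\mapsto N^+$.

For any $H$--Clifford module $N$, Frobenius reciprocity gives
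\[
\Hom_{E,H}(N,I(M))=\Hom_{E,Q}(N,M_0\hot\Lambda\n).
\]
Under this identification $R+\gamma_{\h^\perp}$ becomes the dual
$\sigma_N^*$ of $\sigma_N$, and $Q$--equivariance forces the weight for
$\sigma_N^*+\gamma_\h$ to be $-\beta$. Consider a constituent $V_\nu$ of
$\sigma_N$ with highest weight $\nu$. On the corresponding part,
\eqref{square} gives
\[
(D_\h-D_\q)^2=D_\h^2-D_\q^2=|\nu+\rho_\h|^2-|\beta|^2 .
\]
The weights of $V_\nu^*\otimes\Lambda\n$ for $\sigma_N^*+\gamma_\h$ that
have norm $|\nu+\rho_\h|$ are the Weyl conjugates of $-(\nu+\rho_\h)$, each
with multiplicity one. So $V_\nu$ contributes to the kernel only if
$\nu=\mu$. In that case it contributes the maps from its highest weight
space to $M_0\otimes\Lambda^0\n$. Therefore
\[
\Hom_{E,H}(N,N(M))=\Hom_{E,Q}(N^+,M_0)
\]
for every $N$. Thus $N(M)$ has parameter $\beta$, and $M_0\mapsto N(M)$ is
adjoint, hence inverse, to the equivalence $N\mapsto N^+$. The same argument
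applies with $\Cl_{d+1}$ in place of $\Cl_d$, and the lemma follows. \qed

\begin{proposition}\label{orbits}
For every closed subgroup $H\subset G$ the map
\[
\sum_{[\beta]}\theta_\beta:\bigoplus_{[\beta]\in\g/G}h_d^\beta(G/H)\to
K_d^G(G/H)
\]
is an isomorphism.
\end{proposition}
\Proof The algebra $B_\beta(G/H)$ is a direct sum over the $G_\beta$--orbits
in $(G/H)^\beta_{\reg}$, and our constructions are compatible with
conjugating $\beta$. By Lemma \ref{fixed}, the source is thus a direct sum
over $[\beta]\in\h_{\reg}/H$. With $Q=H_\beta$, the summand for $\beta$ is
$KK_d(B,\C)$, where
\[
B=C_0(\q,\Pi_\q\A\,\Pi_\q)^Q .
\]
By \eqref{parameters} it is enough to show that $\theta_\beta$ maps this
summand isomorphically onto $\ind_H(\M(H)_\beta)$.

\medskip

\noindent\emph{Step 1: Bott periodicity.} We have
$\Cl(\g)=\Cl(\q^\perp)\hot\Cl(\q)$, and $\gamma_\g(\q)\subset\Cl(\q^\perp)$
because $\q$ is abelian. By (K2) and (K3), the operator $c(\xi)$ defines a
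$KK$--equivalence from $(\K(L^2G)\otimes\Cl(\q^\perp))^Q$ to $C_0(\q,\A)^Q$.
Both algebras are direct sums over the weights of $\cL(\q)$, and so is this
cycle. Its part of weight $-\beta$ is a class $\mathfrak b\in KK(B',B)$,
where
\[
B'=\Pi_\q\big(\K(L^2G)\otimes\Cl(\q^\perp)\big)^Q ,
\]
and $\mathfrak b$ induces an isomorphism in $K$--homology. On
$(L^2G\otimes M)^Q$ the operator $\cL(\eta)$, for $\eta\in\q$, acts as
$-\sigma_M(\eta)$. So the representations of $B'$ come from the modules of
parameter $\beta$, and (K2) gives
\[
KK_d(B,\C)\cong KK_d(B',\C)=\M(Q)_\beta .
\]

Choose the scale whose value at $eH$ is the projection onto $\q^\perp$. Then
$\mathcal D_{(eH,\xi)}=(D_\g-D_\q)+c(\xi)$, and the two terms anticommute.
By (K5), the component of $\Theta_\beta$ in $KK^G(C(G/H),B)$ is the product
of the class of $(B',D_\g-D_\q)$ with $\mathfrak b$. Consequently
$\theta_\beta$ sends $[M]\in\M(Q)_\beta$ to the class of $D_\g-D_\q$ on
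$(L^2G\otimes M)^Q$, where $C(G/H)$ acts by multiplication.

\medskip

\noindent\emph{Step 2: integration along $G/Q\to G/H$.} Induction in stages
gives
\[
(L^2G\otimes M)^Q=(L^2G\otimes I(M))^H .
\]
Write $D_\g-D_\q=(D_\g-D_\h)+(D_\h-D_\q)$. The two terms anticommute. The
second acts only on $I(M)$, so it commutes with $C(G/H)$. The cycle is
therefore the direct sum of its restrictions to the kernel of $D_\h-D_\q$
and to the orthogonal complement. On the kernel it is $\ind_H(N(M))$. On the
complement, the sign of $D_\h-D_\q$ is an invariant odd self--adjoint
unitary. It commutes with $C(G/H)$ and with $(D_\g-D_\q)^2$, and its
anticommutator with $D_\g-D_\q$ is $2|D_\h-D_\q|\ge0$. This part of the
cycle is zero by (K5).

We have shown that $\theta_\beta[M]=\ind_H(N(M))$. Lemma \ref{Borel Weil}
completes the proof. \qed

\section{Equivariant $K$-homology}\label{section main}

\noindent{\bf Proof of Theorem \ref{main}:} By Propositions
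\ref{homology theory} and \ref{natural}, $\sum\theta_\beta$ is a natural
transformation of homology theories on finite $G$--CW complexes. By
Proposition \ref{orbits} it is an isomorphism on every orbit, in both
degrees. Induction on the cells and the five lemma show that it is always an
isomorphism. The two finiteness assertions hold for orbits by Section
\ref{section orbits}, and they pass to finite complexes by the same
induction. \qed

\medskip

\noindent{\bf Proof of Corollary \ref{cohomology}:} Such a dual $X'$ exists
by \cite[Chapter III]{LMS}. Duality and Bott periodicity give
$K_G^*(X)\cong\tilde K_*^G(X')$. Since the splitting is natural, it passes
to reduced groups. \qed

\medskip

For the rest of this section $G$ is connected, of rank $r$. Let
$e\in\{0,1\}$ be the parity of $r$, which is also that of $\dim G$. Then
\[
\Cl(\g)\cong\End(\Delta)\hot\Cl_e ,
\]
where $\Delta$ is the spinor space, $\gamma_\g$ takes values in the first
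factor and $G$ acts trivially on the second. The weights of $\gamma_\g$ on
$\Delta$ lie in $\rho+\widehat T$.

\begin{proposition}\label{connected}
If $G$ and all the isotropy subgroups of $X$ are connected, then
$B_\beta(X)$ is the tensor product of $\Cl_e$ and a continuous trace algebra
whose spectrum is an open subset of $Z_\beta^{\reg}(X)/G_\beta$. Thus
$h_*^\beta(X)$ is a twisted locally finite $K$--homology group of that
subset.
\end{proposition}
\Proof For $z=(x,\xi)\in Z_\beta^{\reg}(X)$ the group $L_z$ is a maximal
torus of $G_x$, so it acts trivially on $\Pi_x\A\,\Pi_x$. The fiber at $z$
is therefore $\K(\Pi_x(L^2G\otimes\Delta))\hot\Cl_e$. Formula
\eqref{extension} extends a rank one projection in this fiber to an element
that is a rank one projection in all nearby fibers. Hence the set where the
fiber is nonzero is open, and Fell's condition holds on it. \qed

\medskip

For $\beta\in\ft$ let $Y_\beta$ be the open set of points $y\in X^T$ such
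that $\beta$ is regular in $\g_y$. It is invariant under $W_\beta$.

\begin{theorem}\label{max rank general}
Let $G$ be connected, and let $X$ be a finite $G$--CW complex whose isotropy
subgroups have maximal rank. Then there is a natural isomorphism
\[
K_*^G(X)\cong\bigoplus_{\beta\in\Omega}
KK^{W_\beta}_{*+r}\big(C_0(Y_\beta\times\ft),\C\big).
\]
\end{theorem}
\Proof We identify $h_*^\beta(X)$ for $\beta$ in the closed positive
chamber. The group $L=G_\beta$ is connected. Put $N=N_L(T)$, so that
$N/T=W_\beta$. For $x\in X^\beta_{\reg}$ the algebra $\fl_x$ is a Cartan
subalgebra of $\fl$. The map $x\mapsto\fl_x$ to the compact space $L/N$ has
closed graph, so it is continuous. Its fiber over $\ft$ is $Y_\beta$. Hence
$Z_\beta^{\reg}(X)=L\times_N(Y_\beta\times\ft)$ and
\[
B_\beta(X)=C_0(Y_\beta\times\ft,\Pi_\ft\A\,\Pi_\ft)^N .
\]
The weights of $\cL$ lie in $\rho+\widehat T=-(\rho+\widehat T)$, so this
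algebra is zero unless $\beta\in\Omega$.

Suppose that $\beta\in\Omega$. The representation
$\gamma_\g+\ii\langle\beta,\cdot\rangle$ of $\fl$ on $\Delta$ has weights in
$\widehat T$, so it integrates to $L$. For this action put
$\mathcal H=(L^2G\otimes\Delta)^T$. Then
$\Pi_\ft\A\,\Pi_\ft=\K(\mathcal H)\hot\Cl_e$, and $N$ acts through a unitary
representation of $W_\beta$ on $\mathcal H$. This is a multiple of the
regular representation, because $W_\beta$ acts freely on $G/T$. It follows
that $B_\beta(X)$ is Morita equivalent, naturally in $X$, to
\[
\big(C_0(Y_\beta\times\ft)\rtimes W_\beta\big)\hot\Cl_e .
\]
For a finite group, the $K$--homology of a crossed product is the
equivariant $K$--homology. Now apply Theorem \ref{main}. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{max rank}:} The space $X^T$ is a finite
$W$--CW complex, and the stabilizer $W_y$ of $y\in X^T$ is the Weyl group of
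the connected group $G_y$. So $W_y\cap W_\beta$ is generated by the
reflections in the roots of $G_y$ orthogonal to $\beta$. In particular
$Y_\beta$ is exactly the set on which $W_\beta$ acts freely. The summand for
$\beta$ in Theorem \ref{max rank general} is therefore the locally finite
$K$--homology of $(Y_\beta\times\ft)/W_\beta$.

The complement of this open set in $(X^T\times\ft)/W_\beta$ has a finite
filtration by closed subsets. Each stratum is the product of an open cell
and $\ft/W'$, for a nontrivial reflection group $W'$. The space $\ft/W'$ is
a closed chamber, homeomorphic to $\R^{r-1}\times[0,\infty)$, so the locally
finite $K$--homology of every stratum vanishes. We may thus replace
$Y_\beta$ by $X^T$. The one point compactification of
$(X^T\times\ft)/W_\beta$ is $(X^T_+\wedge\S^\ft)/W_\beta$. \qed

\section{Applications}\label{applications}

The examples below are compact semialgebraic $G$--sets, and so they are
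finite $G$--CW complexes \cite{PS}.

\subsection{Commuting elements}

Let $G$ be connected. The component of $\Hom(\Z^n,G)$ containing the trivial
homomorphism has maximal rank isotropy subgroups, and its $T$--fixed set is
$T^n$ \cite[Section 2]{AG}. Theorem \ref{max rank general} applies to it,
including for groups such as $Spin(7)$ and $PSU(3)$. Here $Y_\beta$ is the
complement in $T^n$ of the subgroups $(\ker\alpha)^n$, where $\alpha$ runs
over the roots orthogonal to $\beta$. The other components are covered by
Theorem \ref{main}.

If $G$ is a product of groups $SU(q)$, $U(q)$ and $Sp(q)$, then
$\Hom(\Z^n,G)$ and all its isotropy subgroups are connected
\cite[Section 2]{AG}. So Corollary \ref{commuting} follows from Theorem
\ref{max rank}.

\begin{example}
Let $G=SU(2)$, so that $\Omega=\{0,1,2,\dots\}$. Each $\beta>0$ contributes
$K_*(T^n)$. The space attached to $\beta=0$ is the mapping cone of
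$T^n\to T^n/W$. For $n=2$ this is a map of degree two onto $\S^2$, and
$\beta=0$ contributes $\Z^2\oplus\Z/2$ to $K_1^G$. On the other hand, it is
shown in \cite[Section 6]{AG} that $K_G^*(\Hom(\Z^2,G))$ is the sum of a
free module and the module $M=R(G)^2/\langle(-\sigma,2)\rangle$ in degree
zero, where $R(G)=\Z[\sigma]$. Since
$\operatorname{Ext}^1_{R(G)}(M,R(G))=\Z/2$, the two computations agree under
the universal coefficient theorem \cite{RS}.
\end{example}

\noindent{\bf Proof of Theorem \ref{unitary}:} For $U(q)$ we have
$W=\Sigma_q$ and $\rho+\widehat T=(\frac{q-1}2+\Z)^q$. A point of $\Omega$
is thus a family $(m_k)_{k\in\Z}$ of multiplicities with sum $q$, and its
stabilizer is $\prod_k\Sigma_{m_k}$. Put $A=(\S^1)^n_+\wedge\S^1$. Then
$T^n_+\wedge\S^\ft=A^{\wedge q}$, so
\[
(T^n_+\wedge\S^\ft)/W_\beta=\bigwedge_k\SP^{m_k}(A).
\]
There is a based homotopy equivalence $A\simeq\bigvee_I\S^{|I|+1}$. The
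functor $\SP^m$ preserves based homotopy equivalences, and
\[
\SP^m(A'\vee A'')=\bigvee_{a+b=m}\SP^a(A')\wedge\SP^b(A'').
\]
The formula now follows from Corollary \ref{commuting}.

If $p>q$, a transfer argument shows that each space in the formula has the
$p$--local homology of a sphere or of a point. So there is no $p$--torsion.

Suppose that $p\le q$ and put $s=\lfloor n/2\rfloor$. Choose $m$ with one
value equal to $p$, at a pair with $|I|=2s$, and all other values at most
$1$. The corresponding space is an iterated suspension of
$P=\S(V)/\Sigma_p$, where $\S(V)$ is the unit sphere in the sum $V$ of
$2s+1$ copies of the reduced permutation representation. The isotropy groups
of $\S(V)$ have order prime to $p$. Hence $P$ has the $p$--local homology of
the Borel construction, which agrees with that of $B\Sigma_p$ in degrees
below $\dim P=(2s+1)(p-1)-1$. The top homology group of $P$ is
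torsion--free, and it is zero because transpositions reverse the orientation
of $V$. So the reduced $p$--local homology of $P$ consists of one $\Z/p$ in
each degree $2j(p-1)-1$ with $1\le j\le s$. The reduced $p$--local
Atiyah--Hirzebruch spectral sequences of $P$ and $B\Sigma_p$ collapse, since
only odd degrees occur. Thus $\tilde K_1(P)_{(p)}$ has order $p^s$ and
embeds in $\tilde K_1(B\Sigma_p)_{(p)}=\Z/p^\infty$. It is therefore
$\Z/p^s$. \qed

\subsection{The commuting variety}

Let $G$ be connected. The isotropy subgroups of $C_n(\g)^+$ are centralizers
of tori, so they are connected and of maximal rank. The $T$--fixed set is
$\S^{\ft^n}$. The first formula of Theorem \ref{variety} is then a case of
Theorem \ref{max rank}. For the second we use a cohomological counterpart of
that theorem for the space $Z_0(X)=\{(x,\xi)~|~\xi\in\g_x\}$. A subscript
$c$ denotes compact supports.

\begin{proposition}
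Under the hypotheses of Theorem \ref{max rank}, there is an isomorphism
\[
\bigoplus_{[\lambda]\in\widehat T/W}K_c^*\big((X^T\times\ft)/W_\lambda\big)
\cong K_{G,c}^*(Z_0(X)).
\]
The same holds for the complement in $X$ of a subcomplex.
\end{proposition}
\Proof The pairs $(x,\xi)$ with $\xi$ regular in $\g_x$ form the open subset
of $Z_0(X)$ on which the isotropy subgroup is a maximal torus. This subset
is induced from the $N_G(T)$--space of points of $X^T\times\ft$ with trivial
stabilizer in $W$. Let $U_\lambda\subset\ft$ be a small open ball about
$\lambda$, and let $N_\lambda$ be the normalizer of $T$ in $G_\lambda$. Then
$G\times_{N_\lambda}(Y_\lambda\times U_\lambda)$ is open in $Z_0(X)$. The
character $\lambda$ extends to $G_\lambda$, so it defines an equivariant
line bundle on this open set. Pulling back from the orbit space, tensoring
with this bundle and extending by zero gives a map
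\[
K_c^*\big((Y_\lambda\times U_\lambda)/W_\lambda\big)\to K_{G,c}^*(Z_0(X)).
\]
As in the proof of Theorem \ref{max rank}, the source is
$K_c^*((X^T\times\ft)/W_\lambda)$. These maps commute with the long exact
sequences of subcomplexes. It is therefore enough to show that their sum is
an isomorphism for $X=G/H$, with $T\subset H$.

In this case the sum of the sources is free, in degree $r$, on the weights
$\mu\in\widehat T$ that are strictly dominant for $H$. The target is
$K_{H,c}^*(\h)$. By the Thom isomorphism for the spin double cover of $H$
and the Weyl character formula, restriction to $K^*_{T,c}(\ft)\cong R(T)$
identifies the target with the anti--invariants of the Weyl group of $H$.
The generator for $\mu$ restricts to
$\pm\sum_w\operatorname{sign}(w)e^{w\mu}$. These elements form a basis of
the anti--invariants. \qed

\medskip

Apply this to $C_{n-1}(\g)$, the complement of the point at infinity in
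$C_{n-1}(\g)^+$. Since $Z_0(C_{n-1}(\g))=C_n(\g)$, the proof of Theorem
\ref{variety} is complete.

\subsection{Unitary representations of discrete groups}

Let $\pi$ be any finitely generated group and $X=\Hom(\pi,U(q))$. By Schur's
lemma the isotropy subgroups are products of unitary groups. They are
connected, although usually not of maximal rank. The set $X^\beta_{\reg}$
consists of the representations that preserve the eigenspaces of $\beta$ and
are multiplicity free on each of them. A point of
$Z_\beta^{\reg}(X)/G_\beta$ is a tuple of isomorphism classes of
multiplicity free representations, with a real number attached to each
irreducible summand. By Theorem \ref{main} and Proposition \ref{connected},
$K_*^{U(q)}(\Hom(\pi,U(q)))$ is a direct sum of non--equivariant twisted
$K$--homology groups of open subsets of these moduli spaces.

\section{Appendix}

We recall the facts about $KK$--theory used above; see \cite{Blackadar} and
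\cite{Kasparov}. All algebras are separable and $\Z/2$--graded. An unbounded
cycle stands for its bounded transform.

\medskip

\noindent{\bf(K1)} The functor $KK_*(-,\C)$ is homotopy invariant and Morita
invariant, and it takes direct sums to products. It takes short exact
sequences of nuclear algebras to six term exact sequences \cite{Skandalis}.
The groups $KK_*^G(C(X),\C)$ form the homology theory on finite $G$--CW
complexes associated to $K_G^*$.

\medskip

\noindent{\bf(K2)} Let $Q\subset G$ be a closed subgroup and $E$ a
$Q$--$C^*$--algebra. Since $L^2G\cong L^2(G/Q)\otimes L^2Q$, there is an
isomorphism, natural in $E$,
\[
(\K(L^2G)\otimes E)^Q\cong\K(L^2(G/Q))\otimes(E\rtimes Q).
\]
If $E$ is finite dimensional, this is the direct sum of the algebras of
compact operators on the spaces $(L^2G\otimes M)^Q$, where $M$ runs over the
simple equivariant $E$--modules. For a finite graded subsum $B'$, the group
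$KK_d(B',\C)$ is the Grothendieck group of the corresponding graded
equivariant $E\hot\Cl_d$--modules, modulo those that extend to
$E\hot\Cl_{d+1}$. The class of $M$ is given by $(L^2G\otimes M)^Q$ with the
zero operator.

\medskip

\noindent{\bf(K3)} For an orthogonal representation $V$ of a compact group
$Q$, the function $\xi\mapsto c(\xi)$ defines an invertible element of
$KK^Q(\C,C_0(V)\otimes\Cl(V))$. It remains invertible after tensoring with
any $Q$--$C^*$--algebra and passing to crossed products \cite{Kasparov}.

\medskip

\noindent{\bf(K4)} Let $P$ be a closed Riemannian $G$--manifold. Assigning
to an equivariant Clifford module bundle its Dirac operator gives an
isomorphism from the equivariant $K$--theory of the algebra of sections of
$\Cl(TP)$ onto $K_*^G(P)$. This is Poincar\'e duality
\cite[Section 4]{Kasparov}. For $P=G/H$, restriction to the fiber at $eH$
identifies the source with $\M(H)$.

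\medskip

\noindent{\bf(K5)} Let $F$ be the operator of a Kasparov cycle, and let $J$
be an invariant odd self--adjoint unitary that graded commutes with the
algebra. If $FJ+JF\ge0$, then $F$ is operator homotopic to $J$, and so the
cycle represents zero \cite[Section 17.2]{Blackadar}. We also use
Kucerovsky's criterion for Kasparov products \cite{Kucerovsky}, in the
following case. Let $(B',D_1)$ and $(B,D_2)$ be unbounded cycles for
$KK^G(A,B')$ and $KK(B',B)$, where $B'$ acts nondegenerately on $B$ and
graded commutes with $D_2$. Then the anticommuting sum $(B,D_1+D_2)$
represents their product.

\end{document}
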